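\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino,indentfirst,geometry}
\usepackage{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Ordinal Imitation via Payoff Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of Loginov's theorem that the \textit{imitate the better realization} (IBR) dynamics eliminates pure strategies iteratively strictly dominated by pure strategies. We write growth rates as average payoff ranks and show that the share of each such strategy has a finite integral over time. One inequality then handles every round of deletion. The argument needs no case analysis of flows and no passage to restricted games, and it closes a gap in the original proof. We also give shorter proofs of two companion results: strict equilibria are locally stable, and the interior orbits in self-negating Rock-Paper-Scissors games are closed.
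\end{abstract}

\section{Introduction}
\noindent An agent who sees nothing but her own latest payoff and the strategy and payoff of one other person can still adapt: she can copy that person whenever he did better. This is the \textit{imitate the better realization} (IBR) rule. Since it compares single outcomes and not averages, a strategy with a higher average payoff may grow more slowly than one with a lower average payoff. The main result of \cite{Log19} is that the resulting dynamics nevertheless eliminates iteratively strictly dominated strategies.\footnote{All comments and proposition numbers concerning that paper refer to the arXiv version of July 2019, the only one consulted. We know of no other proofs of the results treated here.}

The original proof takes a strategy $i$ that dominates a strategy $j$, sorts the flows into and out of the two strategies into categories, and finds that $\log(x_i/x_j)$ increases. It then concludes that this quantity diverges, and treats later rounds of deletion by continuity. Both steps call for a lower bound on the growth advantage of $i$ that is uniform over states. Under the IBR rule the advantage can vanish as $i$ and $j$ become rare, and we show by example that $x_i/x_j$ may stay bounded.

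This paper replaces both steps with one estimate. The advantage of $i$ over $j$ is at least a fixed multiple of $x_i$, less a multiple of the share of the strategies deleted earlier. If that share is integrable over time, then so is $x_j$. Thus the stronger property of integrability, unlike convergence to zero, passes directly from one round to the next.

We also shorten the proofs of the two other principal results of \cite{Log19}. Local stability of strict equilibria follows from a single term of the equation of motion. For closed orbits in Rock-Paper-Scissors games, the original proof follows a solution through six regions bounded by nullclines, and is written out for one of three games. We follow one monotone coordinate, and treat at once a family that contains all three.

The IBR rule was studied in two-strategy games by \cite{Izq13}. It is an ordinal relative of the proportional imitation rule of \cite{Sch98}. Tracking the ratio of two shares is the classical approach to dominance of \cite{Akin80}, \cite{Nac90} and \cite{SamZha92}, surveyed by \cite{Vio15}. Those results assume that growth rates are ordered like average payoffs, and \cite{MerVio22} show that imitation processes without this property can let dominated strategies survive. The accumulated share of a vanishing strategy plays a familiar role in the study of weak dominance under the replicator dynamics (see \cite{Wei95}, Chapter 3). From \cite{Log19} we take three ideas: to get a strict advantage by comparing two agents who face the same opposing strategy, to bound the dynamics near a strict equilibrium by a worst case, and to use the self-negating symmetry. That a reversible orbit which meets the axis of symmetry twice is closed is classical (\cite{Str94}, Section 6.6). No result on the IBR dynamics is assumed below.

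\section{The IBR dynamics and its properties}
\noindent Consider a symmetric two-player game with strategies $S=\{1,\ldots,n\}$, in which $i$ earns $\pi_{im}$ against $m$. A population state is a probability vector $\mathbf{x}=(x_1,\ldots,x_n)$. Under random matching, a share $x_jx_k$ of the agents play $j$ against $k$ and so earn $\pi_{jk}$. A revising agent samples one member of the population and adopts his strategy if his realized payoff is strictly higher than hers. Inflow minus outflow gives the mean dynamics
\[
\dot{x}_i = x_i g_i, \qquad g_i=\sum_{j,k,m} x_jx_kx_m \sgn(\pi_{im}-\pi_{jk}), \tag{IBRD}
\]
where $\sgn 0=0$. The vector field is polynomial, $|g_i|\le 1$, and $\sum_i x_ig_i=0$ by antisymmetry. Hence solutions in the simplex are unique and exist for all time, and a share that is positive at one time is positive at all times. A solution is \textit{interior} if all shares are positive.

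\subsection{Growth rates as average ranks}
Define the \textit{rank} of a payoff $u$ at the state $\mathbf{x}$ as the share of agents who earn less than $u$ minus the share who earn more. The growth rate of a strategy is then the average rank of its payoffs:
\[
\phi(u)=\sum_{j,k}x_jx_k\sgn(u-\pi_{jk})\in[-1,1], \qquad g_i=\sum_m x_m\,\phi(\pi_{im}).
\]
Every term of $\phi$ is nondecreasing in $u$, and the term $(j,k)=(i,m)$ rises from $-x_ix_m$ to $0$ when $u$ reaches $\pi_{im}$. Therefore
\begin{equation}\label{jump}
\phi(\pi_{im})-\phi(u)\ge x_ix_m \quad\text{whenever } u<\pi_{im}.
\end{equation}

\subsection{Extinction of dominated strategies}
Suppose that strategies are deleted one at a time, and that $j$ may be deleted if some $i\in S$ satisfies $\pi_{im}>\pi_{jm}$ for every $m$ not yet deleted. A strategy is \textit{iteratively dominated} if some such sequence deletes it. Deletion in simultaneous rounds is covered, since the strategies in a round can be listed in any order. The following statement contains Proposition 2 of \cite{Log19}.

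\begin{prop}\label{dom}
If $j$ is iteratively dominated, then every interior solution of (IBRD) satisfies $\int_0^\infty x_j\,dt<\infty$ and $x_j(t)\to0$ as $t\to\infty$.
\end{prop}
\begin{proof}
We prove integrability by induction along the sequence of deletions. Let $\epsilon(t)$ be the total share of the strategies deleted before $j$. By the induction hypothesis $\int_0^\infty\epsilon\,dt<\infty$ (at the first step $\epsilon=0$). Let $i$ be the strategy used to delete $j$.

The difference $\phi(\pi_{im})-\phi(\pi_{jm})$ is at least $x_ix_m$ if $m$ has not been deleted, by \eqref{jump}, and at least $-2\ge x_ix_m-3$ if it has. Averaging over $m$ and using $\sum_m x_m^2\ge 1/n$,
\begin{equation}\label{gap}
\frac{d}{dt}\log\frac{x_i}{x_j}=g_i-g_j\ge \frac{x_i}{n}-3\epsilon .
\end{equation}
Put $X(t)=\int_0^t x_i$ and $C=\frac{x_j(0)}{x_i(0)}\exp\left(3\int_0^\infty\epsilon\right)$. Integrating \eqref{gap} gives $x_j\le Cx_ie^{-X/n}$. Since $x_i=\dot X$,
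\[
\int_0^\infty x_j\,dt\le C\int_0^\infty e^{-X/n}\dot X\,dt\le nC,
\]
which completes the induction. Finally, $\dot x_j\ge -x_j$ implies $x_j(\tau)\ge x_j(t)e^{t-\tau}$ for $\tau\ge t$, so that $x_j(t)\le\int_t^\infty x_j(\tau)\,d\tau\to0$.
\end{proof}

Intuitively, $j$ loses ground to $i$ in proportion to how much $i$ is played. If $i$ is played a lot, $j$ is driven out. If $i$ is played little, then so is $j$, because $x_j\le Cx_i$. The bound $x_j\le Cx_ie^{-X/n}$ covers both possibilities. The next example shows that the second one occurs, so that divergence of $\log(x_i/x_j)$, on which the original proof relies, can fail.

\begin{example}
Let strategies 1, 2 and 3 earn 3, 2 and 1, respectively, against every opponent. Then
\[
g_1=x_2+x_3,\qquad g_2=x_3-x_1,\qquad g_3=-x_1-x_2 .
\]
Since $g_2-g_3=g_1$, the ratio $x_2/x_3$ is a constant multiple of $x_1$ along any interior solution. It is therefore bounded, although 2 strictly dominates 3. $\square$
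\end{example}

\subsection{Local stability of strict equilibria}
Near a strict equilibrium, most comparisons are between agents who both face the equilibrium strategy, and the equilibrium strategy wins all of these.

\begin{prop}\label{strict}
If $\pi_{ii}>\pi_{ji}$ for all $j\ne i$, then the state $x_i=1$ is asymptotically stable and attracts every state with $x_i>1/\sqrt2$.
\end{prop}
\begin{proof}
Write $g_i=\sum_j x_j\sum_{k,m}x_kx_m\sgn(\pi_{im}-\pi_{jk})$. For $j=i$ the inner sum vanishes by antisymmetry. For $j\ne i$ its term $k=m=i$ equals $x_i^2$, and its other terms add up to at least $-(1-x_i^2)$. Hence
\begin{equation}\label{low}
\dot x_i\ge x_i(1-x_i)(2x_i^2-1).
\end{equation}
If $x_i(0)>1/\sqrt2$, then $x_i$ is nondecreasing and $1-x_i$ decays exponentially, at a rate of at least $x_i(0)(2x_i(0)^2-1)$.
\end{proof}

\begin{example}
In the game
\[
\begin{pmatrix}3&1\\2&4\end{pmatrix}
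\]
strategy 1 is a strict equilibrium and \eqref{low} holds with equality, so the threshold $1/\sqrt2$ cannot be lowered. It is the threshold derived in the proof of Proposition 3 of \cite{Log19}. The number $1-1/\sqrt2$ printed in the statement there is the corresponding bound on $1-x_i$. $\square$
\end{example}

\section{Self-negating Rock-Paper-Scissors games}
\noindent For $a,b,c>0$ consider the game
\[
A(a,b,c)=\begin{pmatrix}0&-a&a\\ b&0&-c\\ -b&c&0\end{pmatrix}.
\]
It is self-negating: changing the sign of all payoffs has the same effect as exchanging strategies 2 and 3. The games $C_1$, $C_2$ and $C_3$ in Proposition 6 of \cite{Log19} are, up to a cyclic relabeling, $A(2,1,3)$, $A(3,2,1)$ and $A(1,3,2)$. The symmetric games in Proposition 4 there order their payoffs as $A(1,1,1)$ does, and so have the same dynamics as that game.

Denote the three shares by $x,y,z$, and set
\begin{gather*}
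s=y+z,\qquad q=1-xy-xz-yz,\\
\alpha=\sgn(a-b),\qquad \beta=\sgn(b-c),\qquad \gamma=\sgn(c-a).
\end{gather*}
The payoffs $a,b,c$ are earned by the shares $xz,xy,yz$, and the payoffs $-a,-b,-c$ by the shares $xy,xz,yz$. Thus $\phi(0)=0$ and
\begin{align*}
\phi(a)&=q+\alpha xy-\gamma yz, & \phi(-a)&=-q-\alpha xz+\gamma yz,\\
\phi(b)&=q-\alpha xz+\beta yz, & \phi(-b)&=-q+\alpha xy-\beta yz,\\
\phi(c)&=q+\gamma xz-\beta xy, & \phi(-c)&=-q-\gamma xy+\beta xz.
\end{align*}
Use $x$ and $w=\log(y/z)$ as coordinates on the interior of the simplex. Substituting the ranks into $g_1=y\phi(-a)+z\phi(a)$ and $g_2-g_3=x\phi(b)+z\phi(-c)-x\phi(-b)-y\phi(c)$ yields
\begin{equation}\label{rps}
\begin{aligned}
\dot x&=x(z-y)(q-\gamma yz),\\
\dot w&=(2x-s)q-\alpha x^2s+\beta xs^2-2\gamma xyz .
\end{aligned}
\end{equation}
On the whole simplex, both $q$ and $q-\gamma yz$ are at least $1-xs-2yz\ge\frac14$. In the interior, therefore, $\dot x$ has the sign of $-w$. Moreover, $\dot x$ is odd in $w$ and $\dot w$ is even in $w$.

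\begin{prop}\label{closed}
In every game $A(a,b,c)$ the IBR dynamics has exactly one interior rest point, and every other interior solution is a closed orbit around it.
\end{prop}
\begin{proof}
An interior rest point must lie on the axis $w=0$. There $yz=s^2/4$ and $q=x^2+xs+\frac34s^2$, so with $r=x/s=x/(1-x)$,
\[
\frac{\dot w}{xs^2}=2r^2+(1-\alpha)r+\frac{1+2\beta-\gamma}{2}-\frac{3}{4r}.
\]
The right side has a positive derivative for $r>0$ and runs from $-\infty$ to $+\infty$. Hence there is exactly one interior rest point $(x^*,0)$, and $\partial\dot w/\partial x>0$ at that point.

With $\xi=x-x^*$, parity in $w$ and the identity $z-y=-s\tanh(w/2)$ show that the linearization is $\dot\xi=-\kappa w$, $\dot w=\lambda\xi$ with $\kappa,\lambda>0$. Near the rest point the polar angle of $(\xi,w)$ therefore grows at the rate
\begin{equation}\label{angle}
\frac{\xi\dot w-w\dot\xi}{\xi^2+w^2}\ge\min(\kappa,\lambda)-o(1).
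\end{equation}

We claim that every nonconstant interior solution meets the axis at arbitrarily late times. Otherwise $w$ eventually keeps one sign, so $x$ is eventually monotone and has a limit $\bar x$.
\begin{enumerate}
\item If $\bar x=0$, then $x$ eventually decreases, so $w>0$. But \eqref{rps} gives $\dot w=-q+o(1)$, so $w\to-\infty$.
\item If $\bar x=1$, then $x$ eventually increases, so $w<0$. But \eqref{rps} gives $\dot w\to2$, so $w\to+\infty$.
\item If $0<\bar x<1$, the $\omega$-limit set of the solution in the simplex is invariant and lies in $\{x=\bar x\}$. On this set $\dot x=0$, which forces $y=z$. The set is thus a single interior point, necessarily the rest point. By \eqref{angle} the polar angle tends to infinity, so $w$ keeps changing sign.
\end{enumerate}
Each case is contradictory, and the claim follows.

Now choose $t_1<t_2$ with $w(t_1)=w(t_2)=0$. By parity, $t\mapsto(x(2t_k-t),-w(2t_k-t))$ solves \eqref{rps} for $k=1,2$. It agrees with the given solution at $t_k$, and hence at all times. Composing the two reflections shows that the solution has period $2(t_2-t_1)$. A closed orbit of a smooth vector field on a simply connected planar region encloses a rest point (\cite{Str94}, Section 6.8), and here there is only one.
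\end{proof}

For $a=b=c$ the right side of the first display in the proof vanishes at $r=\frac12$, so the rest point is $(\frac13,\frac13,\frac13)$.

\section{Conclusion}
\noindent This paper derived the elimination of iteratively dominated strategies under the IBR dynamics from two facts: ranks are bounded, and the rank of a payoff exceeds that of any lower payoff by at least the share of agents who earn it. These facts make the share of each deleted strategy integrable, which is what the next deletion requires. Stability of strict equilibria and closed orbits in self-negating Rock-Paper-Scissors games were obtained by equally direct arguments. The conjecture of \cite{Log19} on the global behavior in the remaining Rock-Paper-Scissors games is a separate question, which we have not addressed.

\end{document}
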